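\documentclass[runningheads, envcountsame, a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{PFAs with Long Shortest Synchronizing Words from Shift Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{PFAs with Long Shortest Synchronizing Words from Shift Registers}
\institute{}
\maketitle

\begin{abstract}
De Bondt, Don and Zantema proved in 2017 that a partial automaton (PFA) with $n$ states and three symbols may need $\Omega(\phi^{n/3})$ steps to synchronize carefully, where $\phi$ is the golden ratio. Their proof simulates a rewrite system, and a later, simpler proof by Ryzhikov simulates a counter. We give a still simpler proof, in which the PFA repeatedly multiplies by a generator of a finite field. Each multiplication takes a single symbol, the reachable part of the power automaton can be listed in three lines, and the shortest synchronizing word has length exactly $2^{\lfloor n/4\rfloor}+2$.

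The same idea recovers the bound $\Omega(\phi^{n/5})$ for two symbols. With three control states it gives $\Omega(3^{n/3})$ for three symbols, which is the best possible exponential growth rate for any alphabet.
\end{abstract}

\section{Introduction and Preliminaries}

A {\em partial finite automaton (PFA)} has a finite set $Q$ of states and a finite alphabet $\Sigma$, each symbol of which acts on $Q$ as a partial map. We write $qw$ for the state reached from $q$ by reading the word $w$ from left to right, provided that all transitions on the way exist. The word $w$ is {\em carefully synchronizing} if $qw$ exists for every $q \in Q$ and does not depend on $q$. If all maps are total, the PFA is a DFA, and \v{C}ern\'y's conjecture \cite{C64} predicts that a shortest such word has length at most $(n-1)^2$, where $n = |Q|$.

For PFAs the length can be exponential. Rystsov \cite{R80} proved the upper bound $3^{(1+o(1))n/3}$, and Martyugin \cite{M10} attained $\Omega(3^{n/3})$ with an alphabet that grows linearly in $n$. Exponential bounds for a fixed alphabet were found by Vorel \cite{V16} and, independently, by de Bondt, Don and Zantema \cite{BDZ17}. The main theorem of the latter paper is the following, where $\phi = \frac{1+\sqrt5}{2}$.
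\begin{quote}
Three symbols suffice to build, for each $n$, a carefully synchronizing $n$-state PFA all of whose carefully synchronizing words have length $\Omega(\phi^{n/3})$.
\end{quote}
Its proof bounds the length of derivations in a string rewrite system by Fibonacci weights, shows that the PFA simulates this system, and finally shows that the states can be merged one by one. The same authors refined the construction to reach $\Omega(4^{n/5}/n)$ \cite{BDZ19}.

The simplest proof that we know of is due to Ryzhikov \cite{R25}, who obtains $4^{(n-4)/5}$ for three symbols and $2^{(n-4)/3}$ for two. His PFA decrements a counter. Since a borrow travels over a variable number of digits, each decrement has two phases: trailing zeros are shifted out into a buffer, and then the number is shifted back. Control states prevent the phases from being cut short, and the analysis has to follow the intermediate configurations.

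Our observation is that there is no need to count. Any process with a long orbit will do, and multiplication by a generator of a finite field has no carries or borrows. It treats all coordinates at once, and the only information they share is a single bit, which the input symbol can supply. So one step of the process is one symbol. The proof needs no weights, buffer, control states or intermediate configurations, and the last symbol merges all remaining states at once. In exchange we use one textbook fact \cite[Theorems 2.5 and 2.8]{LN97}.

\begin{property}\label{propfield}
For every prime $p$ and every $k \geq 1$ there is a field $F$ with $p^k$ elements, and $F$ contains an element $\alpha$ of multiplicative order $p^k-1$.
\end{property}
As $F = \F_p(\alpha)$, the minimal polynomial of $\alpha$ has degree $k$, and $1,\alpha,\ldots,\alpha^{k-1}$ is a basis of $F$ over $\F_p$.

The ingredients have their own history. Multiplication by $\alpha$ in this basis is the classical maximal-length linear feedback shift register \cite{G67}. Storing each digit as one state out of a group, with one operation to restart and one to finish, is standard; see \cite{RS17} and \cite[Section 2.1]{R25}. The groups are shifted cyclically in \cite{BDZ17}, and copies of the state set are used to save symbols in \cite{V16,BDZ17}. Vorel's construction contains a de Bruijn sequence, but only one of length linear in $n$. We have not found the exponential period of a shift register used for careful synchronization before.

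As usual we work in the {\em power automaton}. For $V \subseteq Q$ we put $Vw = \{qw \mid q \in V\}$ if $w$ is defined on all of $V$, and $Vw = \emptyset$ otherwise. Carefully synchronizing words then correspond to paths from $Q$ to a singleton.

Section \ref{secexp} contains the entire proof of the main theorem. The next two sections are supplements: Section \ref{sectwo} treats two symbols, and Section \ref{secopt} raises the bound for three symbols to $\Omega(3^{n/3})$. Section \ref{secconcl} concludes.

\section{Exponential Bounds from a Shift Register}
\label{secexp}

For each $k \geq 2$ we build a PFA on $4k$ states that has to run through all nonzero elements of a field with $2^k$ elements before it can synchronize.

Take $F$ and $\alpha$ from Property \ref{propfield} with $p=2$. Write each $x \in F$ as $x = \sum_{i=1}^k x_i\alpha^{i-1}$ with $x_i \in \F_2$, and put $g = \alpha^k$. Then $\alpha x = \sum_{i<k} x_i \alpha^i + x_k g$, that is,
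\begin{equation}\label{eqmult}
(\alpha x)_1 = x_k g_1, \qquad (\alpha x)_{i+1} = x_i + x_k g_{i+1} \quad (i<k).
\end{equation}

The states are $A_{i,e}$ and $B_{i,e}$, for $1 \leq i \leq k$ and $e \in \F_2$. An element $x \in F$ is represented by each of the sets
\[
A(x) = \{A_{i,x_i} \mid 1 \leq i \leq k\}, \qquad B(x) = \{B_{i,x_i} \mid 1 \leq i \leq k\}.
\]
The symbols are $s$, $a_0$ and $a_1$. With the start value $u = \alpha$ and the final value $v = 1$, their actions are as follows, for $d \in \F_2$. All other transitions are undefined.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|l|}
\hline
\ \text{multiply}\ & \ A_{i,e}\,a_d = A_{i+1,\,e+dg_{i+1}} \ \ (i<k), \qquad A_{k,d}\,a_d = A_{1,\,dg_1}\ \\
\ \text{stop} & \ A_{i,e}\,s = B_{i,e}\,s = B_{i,e} \\
\ \text{restart} & \ B_{i,e}\,a_0 = A_{i,u_i} \\
\ \text{finish} & \ B_{i,v_i}\,a_1 = A_{1,1} \\
\hline
\end{array}
\]
Thus $a_d$ guesses that the last bit is $d$, and a wrong guess is undefined. Let $\mathcal{B}$ be the set of all states $B_{i,e}$. The next lemma describes everything that is reachable from $Q$.

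\begin{lemma}\label{lempower}
The transitions of the power automaton from $Q$, $\mathcal{B}$, $A(x)$ and $B(x)$ to nonempty sets are exactly the following, where $x$ ranges over $F$:
\begin{align*}
Qs &= \mathcal{B}s = \mathcal{B}, & \mathcal{B}a_0 &= A(\alpha), \\
A(x)s &= B(x), & A(x)a_{x_k} &= A(\alpha x), \\
B(x)s &= B(x), & B(x)a_0 &= A(\alpha), & B(1)a_1 &= \{A_{1,1}\}.
\end{align*}
\end{lemma}

\begin{proof}
The symbol $a_d$ is undefined on $A_{k,1-d}$. So neither $a_0$ nor $a_1$ is defined on $Q$, and of the two only $a_{x_k}$ is defined on $A(x)$. By \eqref{eqmult} it maps $A(x)$ to $A(\alpha x)$. Within $\mathcal{B}$, the domain of $a_1$ is $B(1)$. The rest is read off from the table.
\qed
\end{proof}

The main theorem follows at once, with a larger base.

\begin{theorem}\label{thmmain}
For $n \geq 8$, some PFA with $n$ states and three symbols has a shortest carefully synchronizing word of length exactly $2^{\lfloor n/4\rfloor}+2$. In particular, this length is $\Omega(\phi^{n/3})$.
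\end{theorem}

\begin{proof}
Let $k = \lfloor n/4 \rfloor$. Add $n-4k$ states on which only $s$ is defined, with image $B_{1,0}$; Lemma \ref{lempower} remains true. It provides the path
\[
Q \xrightarrow{s} \mathcal{B} \xrightarrow{a_0} A(\alpha) \to A(\alpha^2) \to \cdots \to A(\alpha^{2^k-1}) = A(1) \xrightarrow{s} B(1) \xrightarrow{a_1} \{A_{1,1}\}
\]
of length $2^k+2$. By the same lemma, every path from $Q$ to a singleton visits $A(\alpha)$, and takes at least two steps to get there. After its last visit to $A(\alpha)$ it does not restart, so it must multiply until it reaches $A(1)$, and then stop and finish. As $\alpha$ has order $2^k-1$, this takes at least $(2^k-2)+2$ further steps.

Finally, $\phi^4 < 8$ gives $\phi^{1/3} < 2^{1/4}$.
\qed
\end{proof}

The values $n<8$ do not affect the asymptotic statement; for them any PFA with a constant symbol will do.

As an example, let $k=3$ and $\alpha^3 = 1+\alpha$. The strings $x_1x_2x_3$ along the path are $010$, $001$, $110$, $011$, $111$, $101$, $100$, and the shortest carefully synchronizing word is $sa_0 \cdot a_0a_1a_0a_1a_1a_1 \cdot sa_1$.

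For $n=4k$ the PFA is also strongly connected, like the one in \cite{BDZ17}. Indeed, the synchronizing word takes every state to $A_{1,1}$, and we have $A_{1,1}sa_0 = A_{1,0}$, $A_{1,e}a_0^{i-1} = A_{i,e}$ and $A_{i,e}s = B_{i,e}$.

\section{Reduction to Two Symbols}
\label{sectwo}

Above, one extra copy of the register let three symbols choose between four operations: two multiplications, restart and finish. With more copies, two symbols can make the same choice. The result is weaker than Ryzhikov's bound for two symbols, but it implies the bound $\Omega(\phi^{n/5})$ of \cite{BDZ17}, since $\phi^7 < 2^5$.

\begin{theorem}
For $n \geq 14$, some PFA with $n$ states and two symbols is carefully synchronizing, but not by a word of length less than $2^{\lfloor n/7\rfloor}$.
\end{theorem}

\begin{proof}
Let $k = \lfloor n/7\rfloor$ and keep the notation of Section \ref{secexp}. Take states $A_{i,e}$, $B_{i,e}$, $C_{i,e}$ and $D_i$, for $1 \leq i \leq k$ and $e \in \F_2$, and define
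\begin{align*}
A_{i,e}a &= B_{i,e}, & B_{i,e}a &= C_{i,e}, & C_{i,e}a &= D_i, & D_ia &= D_i, \\
A_{i,e}b &= A_{i,e}a_0, & B_{i,e}b &= A_{i,e}a_1, & C_{i,v_i}b &= A_{1,1}, & D_ib &= A_{i,u_i}.
\end{align*}
Here $b$ is undefined where the right-hand side is undefined, and on the other states $C_{i,e}$. On the remaining $n-7k$ states only $a$ is defined, with image $D_1$.

The symbol $b$ is undefined on $C_{1,0}$, which lies in $Q$, $Qa$ and $Qa^2$. For $j \geq 3$ we have $Qa^j = \{D_1,\ldots,D_k\}$, so $Qa^jb = A(\alpha)$. Next, every set $A(x)a^j$ has $k$ elements, and the nonempty sets $A(x)a^jb$ are
\[
A(x)a^jb = \begin{cases}
A(\alpha x) & \text{if $j \leq 1$ and $j = x_k$}, \\
\{A_{1,1}\} & \text{if $j=2$ and $x=1$}, \\
A(\alpha) & \text{if $j \geq 3$}.
\end{cases}
\]
So a singleton is reachable, and every path to it contains at least $2^k-2$ multiplications, besides a restart and a finish.
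\qed
\end{proof}

\section{Optimizing the Growth Rate}
\label{secopt}

A somewhat longer argument removes the copy of the register and works over $\F_3$. As far as we know, this improves on the best earlier bound for three symbols, Ryzhikov's $4^{(n-4)/5}$. For the different problem of synchronizing a chosen subset of the states, de Bondt \cite{B18} reached $\Omega((3-\epsilon)^{n/3})$ with two symbols.

Take $\alpha$ from Property \ref{propfield} with $p=3$ and $k \geq 2$, and let $m \in \F_3[X]$ be its monic minimal polynomial. We write $P_i$ for the coefficient of $X^i$ in a polynomial $P$. The register will hold a polynomial, which can be shifted by a symbol $c$ and reduced modulo $m$ by a symbol $r$. The shift erases the top coefficient, but $r$ checks that this coefficient is zero. Control states, used in a similar way in \cite{V16,R25}, force a restart after two shifts without a check in between.

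There are $3k+9$ states: three control states $T_0,T_1,T_2$, and for $0 \leq i \leq k+1$ the three states $A_{i,e}$, $e \in \F_3$, which form {\em cell} $i$. The defined transitions are:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l@{\qquad}l@{\qquad}l|}
\hline
\ A_{i,e}c = A_{i+1,e} \ \ (i \leq k) & A_{k+1,e}c = A_{0,0} & T_0c = T_1, \ \ T_1c = T_2c = T_2\ \\
\ A_{i,e}r = A_{i,e+m_i} \ \ (i \leq k) & A_{k+1,0}r = A_{k+1,0} & T_0r = T_1r = T_0 \\
\ A_{i,0}f = A_{i,0} \ \ (i \neq 1) & A_{1,0}f = A_{1,1} & A_{0,1}f = T_0f = T_2f = T_0 \\
\hline
\end{array}
\]
For $\deg P \leq k+1$, let $S(P,j) = \{A_{i,P_i} \mid 0 \leq i \leq k+1\} \cup \{T_j\}$, and put $Z = S(0,2)$. Note that $Qc^h = Z$ for all $h \geq k+2$, and that $Zf = S(X,0)$.

\begin{lemma}\label{lemlower}
No word of length less than $3^k-1$ is carefully synchronizing.
\end{lemma}

\begin{proof}
Let $w$ be defined on $Z$, with $|w| < 3^k-1$. We show by induction on $|w|$ that $Zw = S(P,j)$, which is not a singleton, where one of the following holds:
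\begin{enumerate}
\item[(0)] $j=0$, $\deg P \leq k$, and $P(\alpha) = \alpha^t$ for some $t$ with $1 \leq t \leq |w|$;
\item[(1)] $j=1$ and $P(\alpha) = \alpha^t$ for some $t$ with $1 \leq t \leq |w|$;
\item[(2)] $j=2$ and $P_0 = 0$.
\end{enumerate}
The empty word gives case (2). Now append a symbol.

In case (0), $c$ leads to $S(XP,1)$ and $r$ leads to $S(P+m,0)$. The symbol $f$ requires $P \in \{0,1\}$, which is impossible because $1 \leq t < 3^k-1$.

In case (1), $c$ leads to case (2) and $f$ is undefined. The symbol $r$ requires $\deg P \leq k$ and leads to $S(P+m,0)$.

In case (2), $c$ leads to case (2) and $r$ is undefined. Since $P_0=0$, the symbol $f$ requires $P=0$, and it leads to $S(X,0)$, which is case (0) with $t=1$.
\qed
\end{proof}

\begin{lemma}\label{lemsync}
The PFA is carefully synchronizing.
\end{lemma}

\begin{proof}
From $S(P,0)$ with $\deg P \leq k$, at most two symbols $r$ make $\deg P < k$ without changing $P(\alpha)$. After that, $cr$ leads to $S(XP+m,0)$, which multiplies $P(\alpha)$ by $\alpha$ and keeps the degree at most $k$. Repeating this from $S(X,0)$, we reach $P(\alpha)=1$ with $\deg P<k$, that is, $P=1$. So $S(X,0)w = S(1,0)$ for some $w \in \{c,r\}^*$.

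For $h \geq k+2$, the word $c^hfwf$ is therefore defined on all of $Q$, and it maps the control states to $T_0$. Its prefix $c^hfw$ maps $Q$ to $S(1,0)$ and rotates the cells by the number of symbols $c$ in it. Given a state in any cell, we can thus choose $h$ so that the prefix takes this state to cell $0$, hence to $A_{0,1}$. The final $f$ then takes it to $T_0$.

So every state is mapped to $T_0$ by some word that is defined on $Q$ and fixes $T_0$. Apply such words successively, each for a state other than $T_0$ in the current image of $Q$. Each of them increases the number of states mapped to $T_0$, until all are.
\qed
\end{proof}

\begin{theorem}
For $n \geq 15$, some PFA with $n$ states and three symbols is carefully synchronizing, but not by a word of length less than $3^{\lfloor n/3\rfloor-3}-1$.
\end{theorem}

\begin{proof}
Let $k = \lfloor n/3\rfloor - 3$, and add at most two states on which only $c$ is defined, with image $T_2$. They are unreachable from $Z$, and $c^hfwf$ maps them to $T_0$, so Lemmas \ref{lemlower} and \ref{lemsync} still hold.
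\qed
\end{proof}

\section{Conclusions}
\label{secconcl}

Replacing rewriting and counting by multiplication in a finite field reduces the main theorem of \cite{BDZ17} to a direct inspection of the power automaton. The same idea shows that three symbols already achieve the growth rate $3^{n/3}$, whose base cannot be improved by Rystsov's upper bound \cite{R80}. Our constructions do not decide whether two symbols achieve it as well.

\end{document}
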